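# The Minimax Power of Hybrid Controlled Trials: Randomization Inference with Soft Borrowing

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomization tests control the type I error rate of a hybrid controlled trial however biased its external controls are. We determine the minimax power they can draw from those controls when only an unidentified subset is comparable. Suppose the trial has $n$ patients, $G$ of $m$ external controls are comparable, the rest are arbitrary, and one of $M$ working models predicts the control outcome well. Let $\theta$ solve
$$M\,\theta^{n}\,\mathbb P\{\mathrm{Bin}(m,\theta)\ge G\}=1 .$$
We construct an exact randomization test with local efficiency at least $\theta^2$ against a one-sided benefit, relative to the power guaranteed by knowing the good model. The test does not need to know $G$ and does not try to identify the biased controls. No valid test guarantees more in the worst case over collections of $M$ models. For normal regression models, the result is sharp up to an absolute constant. In particular, borrowing does not break down when most external controls are biased: a large database with comparable fraction $\lambda$ gives efficiency at least $\lambda^2$ for every $\lambda>0$. The main tool is a theorem that turns the logarithmic loss of a probabilistic forecaster into a power guarantee for an exact test.

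## 1. Introduction

Hybrid controlled trials supplement a small randomized controlled trial (RCT) with external controls (ECs) from registries or earlier studies. Some ECs resemble the trial patients, while others differ in unrecorded ways. Zhu, Yang and Wang (2025) showed that a Fisher randomization test (FRT) remains exact in this setting, and they proposed screening the ECs with conformal $p$-values to improve its power. In their simulations, power rises when the bias is absent or easy to detect and can fall in between. This leaves the central question open: how much power can an exact test guarantee when an unknown subset of the ECs is arbitrarily biased, and which test achieves it?

Bias in the ECs can imitate a treatment effect, so they cannot simply replace randomized controls. They can, however, teach us how outcomes depend on covariates, which a small trial may be unable to learn. The usual way to use this information is to subtract a predicted outcome. When half of the ECs are biased, even an infinite database may not determine the right prediction.

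We instead use the ECs to forecast the whole distribution of each patient's outcome. A distribution can cover several conflicting predictions at once. We convert the forecasts into normal scores and prove that the logarithmic loss of the forecasts controls the power of the resulting FRT. The forecasts need not be correct or calibrated.

We then introduce Soft Borrowing (SB), which makes a full Bayesian update for each trial patient and a partial update for each EC. The partial update limits the damage that any one EC can do. Averaging over its size removes the need for tuning.

Our main result is that the minimax efficiency is $\theta^2$, where $\theta\in(0,1]$ is the unique solution of
$$M\,\theta^{n}\,\mathbb P\{\mathrm{Bin}(m,\theta)\ge G\}=1. \tag{1}$$
Theorem 3.2 gives a finite-sample power bound for SB, and Theorem 4.1 gives the matching converse for all valid tests. The results hold at every fixed allocation ratio, including 1:1. They show that ECs improve minimax power precisely when their comparable fraction exceeds about $M^{-1/n}$.

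### 1.1 Related work

**Hybrid controlled trials** go back to Pocock (1976); Zhu et al. (2026) give a recent review. Selective borrowing has been based on penalization (Gao et al., 2025), conformal $p$-values (Zhu et al., 2025) and influence scores (Yang et al., 2026). Kopp-Schneider et al. (2020) show that borrowing cannot add power under strict error control when a uniformly most powerful test exists. Our gains come from a complex unknown outcome model, where that argument does not apply. Cui et al. (2026) and Kimura and Tamano (2026) obtain power guarantees when validity may rely on a known bias bound. Yao and Yin (2026) study minimax estimation under local bias. We place no bound on the bias.

**Covariate adjustment** in randomization tests is developed by Rosenbaum (2002). Wüthrich et al. (2026) permute score residuals from a distributional model. Schuler et al. (2022) and Gagnon-Bartsch et al. (2023) adjust for predictions learned from external data, which is the closest use of ECs to ours. That approach is valid under bias, but its efficiency depends on the predictions being accurate. Our scores are the quantile residuals of Dunn and Smyth (1996). Theorem 2.4 is an analogue of the Chernoff–Savage (1958) bound for a misspecified, sequentially learned reference distribution. Its change-of-variables step comes from transport proofs of Stam's (1959) inequality and the Gaussian logarithmic Sobolev inequality (Cordero-Erausquin, 2002).

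**Learning from untrusted data** with a small verified sample was studied by Charikar et al. (2017). Our partial update is predictive recursion (Newton and Zhang, 1999), also known as Soft-Bayes (Orseau et al., 2017). We build on the weight-based regret argument of the latter paper. The converse uses soft covering (Wyner, 1975) and, for normal models, the squared-cosine prior (Bickel, 1981). To our knowledge, the sharp analysis of this update under contamination and the power law (1) are new.

## 2. Randomization inference from forecasts

### 2.1 Preliminaries

The trial has $n\ge2$ patients with i.i.d. covariates and real potential outcomes $(X_i,Y_i(0),Y_i(1))$. The assignments $A_i$ are i.i.d. Bernoulli$(p)$ and independent of these variables, with $0<p<1$. We observe $Y_i=Y_i(A_i)$. Write $v=p(1-p)$, and let $Q_a$ be the law of $(X,Y(a))$. We also observe $m\ge1$ EC records $(X,Y)$, independent of the trial.

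We test the sharp null $H_0:Y_i(1)=Y_i(0)$ for all $i$. A test is *valid* if it rejects with probability at most $\alpha\in(0,1)$ under $H_0$, for every law of the patients and the ECs. The assumptions below are used only for power. Throughout, $B\ge1$ is fixed, and $C$ denotes constants depending only on $(\alpha,p,B)$.

**Assumption 2.1 (Local benefit).** The scaled effects $\delta_i=\sqrt n\{Y_i(1)-Y_i(0)\}$ satisfy $0<\delta_i\le B$ and $\mathbb E(\log\delta_i)^2\le B$. Moreover, $\mathbb EY_i(0)^4\le B$ and $\mathrm{TV}(Q_0,Q_1)\le B/\sqrt n$.

Effects may vary between patients. Let $\delta=\exp(\mathbb E\log\delta_i)$ be their geometric mean. With $z_\alpha=\Phi^{-1}(1-\alpha)$, define
$$\mathrm{Pow}(s)=\Phi\big(\delta\sqrt v/s-z_\alpha\big),\qquad \mathrm{Pow}(\infty)=\alpha .$$
For a constant effect, this is the limiting power of a $z$-test with residual standard deviation $s$.

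**Assumption 2.2 (Partial exchangeability).** There is an unknown set of $G$ *comparable* ECs, $0\le G\le m$. Conditionally on this set and on the other $m-G$ records, the comparable ECs are i.i.d. from $Q_0$. The set and the ECs are jointly independent of the trial.

The other records may have any covariates and outcomes. If the ECs are i.i.d. from a law $R\ge\lambda Q_0$, the assumption holds conditionally on $G\sim\mathrm{Bin}(m,\lambda)$. This covers covariate shift and hidden selection with a bounded density ratio.

Call a density $r$ on $\mathbb R$ *regular* if it is continuously differentiable and
$$|\log r(y)|\le B(1+y^2),\qquad |(\log r)'(y)|\le B(1+|y|).$$
Mixtures of regular densities are regular. A *working model* is a conditional density $q(y\mid x)$ that is regular for every $x$. The analyst chooses a prior $w$ on working models.

**Assumption 2.3 (Working models).** For some $\sigma>0$ and $M\ge1$, the set
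$$\mathcal S=\big\{q:\ -\mathbb E\log q(Y(0)\mid X)\le\log(\sigma\sqrt{2\pi e})\big\}$$
has prior mass at least $1/M$.

For example, $w$ may be uniform on a list of $M$ models, one of which lies in $\mathcal S$. No model needs to be correct. The model $N(f(x),\sigma^2)$ lies in $\mathcal S$ exactly when $\mathbb E\{Y(0)-f(X)\}^2\le\sigma^2$. Thus $\mathrm{Pow}(\sigma)$ is the benchmark for an analyst who is told a good model. We say that power $\mathrm{Pow}(s)$ has *efficiency* $\sigma^2/s^2$.

### 2.2 Fisher randomization test

A *forecaster* supplies a density $r_i$ for $Y_i$. It may use the ECs, independent random numbers, the earlier records $(X_j,Y_j)_{j<i}$ and $X_i$. It may not use the assignments. Let $F_i$ be the distribution function of $r_i$, and set
$$Z_i=\Phi^{-1}\{F_i(Y_i)\},\qquad T(\boldsymbol A)=\frac1{\sqrt n}\sum_{i=1}^n(A_i-p)Z_i .$$
The $p$-value is $p^{\rm FRT}=\mathbb P_{\boldsymbol A^*}\{T(\boldsymbol A^*)\ge T(\boldsymbol A)\}$, where $\boldsymbol A^*$ is a fresh assignment vector and the scores are held fixed. No model is refitted during resampling.

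### 2.3 Loss-based power analysis

Define the logarithmic loss and its associated scale by
$$L=-\frac1n\sum_{i=1}^n\log r_i(Y_i),\qquad \hat\sigma=\frac{e^{L}}{\sqrt{2\pi e}} .$$
Both can be computed before unblinding.

**Theorem 2.4.** *For every forecaster, the test that rejects when $p^{\rm FRT}\le\alpha$ is valid. If all forecasts are regular and Assumption 2.1 holds, then*
$$\mathbb P(p^{\rm FRT}\le\alpha)\ \ge\ \mathbb E\,\mathrm{Pow}(\hat\sigma)-Cn^{-1/8}\log n .$$

The signal in $T$ comes from the slopes of the maps $\Phi^{-1}\circ F_i$, and the noise comes from the sizes of the scores. A poorly centered forecast produces large scores, but it also produces steep slopes. After these two effects are combined, only the logarithmic loss remains.

**Remark 2.5 (The price of hidden bias).** Suppose we forecast with a fixed regular conditional density, such as that of the EC population. Let $D$ be the average Kullback–Leibler divergence of the true conditional law of $Y(0)$ from this forecast. For fixed $Q_0$, we have $\hat\sigma\to\sigma_0e^{D}$ in probability, where $\sigma_0^2\le\mathbb E\,\mathrm{Var}\{Y(0)\mid X\}$ is the conditional entropy power. The efficiency is therefore at least $e^{-2D}$ relative to adjustment by the true regression function, whatever form the bias takes.

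## 3. Soft Borrowing

### 3.1 A class of forecasters

Merge the $N=n+m$ records in a uniformly random order, indexed by $t$. Number the trial patients by their order of appearance. Fix $k\in\{0,\dots,m\}$, and put $a_t=1$ for a trial patient and $a_t=k/m$ for an EC. Starting from $w_1=w$, define
$$g_t(y\mid x)=\int q(y\mid x)\,w_t(dq),\qquad
w_{t+1}(dq)=\Big\{1-a_t+a_t\frac{q(Y_t\mid X_t)}{g_t(Y_t\mid X_t)}\Big\}w_t(dq). \tag{2}$$
If trial patient $i$ is at position $t$, the forecast is $r_i^{(k)}=g_t(\cdot\mid X_i)$. Write $\hat\sigma_k$ for the resulting scale.

The choices $k=0$ and $k=m$ give no borrowing and full borrowing. In between, every model keeps at least a fraction $1-k/m$ of its weight after any one EC, however extreme that record is.

Let $\mathsf h$ be the binary entropy in nats. Put $c_0=0$ and $c_k=m\,\mathsf h(k/m)-G\,\mathsf h(k/G)$ for $1\le k\le G$.

**Proposition 3.1.** *Under Assumptions 2.1–2.3, for every $k\in\{0,\dots,G\}$,*
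$$\mathbb E\Big(\log\frac{\hat\sigma_k}{\sigma}-\frac{\log M+c_k}{n+k}\Big)_+\le\frac C{\sqrt n}.$$

Up to a polynomial factor, $e^{-c_k}$ is the chance that $k$ ECs picked at random are all comparable. The procedure therefore gains $k$ patients for learning the model and pays the information cost of guessing who they are.

### 3.2 Adaptive borrowing rate

The best $k$ depends on the unknown $G$ and $M$. Under logarithmic loss, averaging over $k$ costs very little.

> **Algorithm 1: Adaptive Soft Borrowing**
>
> **Input:** a prior $w$, the ECs and the blinded trial records.
>
> 1. Merge the records in a uniformly random order.
> 2. For $k=0,\dots,m$, run (2) to obtain $r_1^{(k)},\dots,r_n^{(k)}$.
> 3. Set $r_i=\sum_k\omega_{ik}r_i^{(k)}$, with probability weights $\omega_{ik}\propto\prod_{j<i}r_j^{(k)}(Y_j)$.
> 4. Compute the scores $Z_i$ and unblind the assignments.
>
> **Output:** $p^{\rm FRT}$.

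**Theorem 3.2.** *Algorithm 1 gives a valid test. Under Assumptions 2.1–2.3, with $\theta$ defined by (1),*
$$\mathbb P(p^{\rm FRT}\le\alpha)\ \ge\ \Phi\Big(\frac{\theta\,\delta\sqrt v}{\sigma}-z_\alpha\Big)-C\Big\{n^{-1/8}\log n+\frac{\log(m+1)}n\Big\}.$$

The remainder is uniform over $G$, $M$, the covariate space and the biased records. The same test satisfies the bound for every triple $(G,M,\sigma)$ for which the assumptions hold.

## 4. Minimax optimality

### 4.1 A matching converse

In this subsection $n\to\infty$, and the integers $m,G,M$ vary with $n$ so that $\theta\to\theta_\infty\in[0,1]$.

**Theorem 4.1.** *Fix $\sigma,\delta,\eta>0$. There exist $B$ and, for each $n$, a list of $M$ working models with the following property. For every sequence of valid tests, there is a sequence of laws along which*
$$\limsup_{n\to\infty}\ \mathbb P(\text{reject})\le\mathrm{Pow}(\sigma/\theta_\infty)+\eta .$$
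*These laws satisfy Assumptions 2.1–2.3 with the uniform prior on the list. They have constant effect $\delta/\sqrt n$, and the true conditional density of $Y(0)$ is on the list.*

When $\log(m+1)=o(n)$, Theorems 3.2 and 4.1 identify the minimax efficiency as $\theta_\infty^2$. The converse covers tests that know $G$, $\sigma$ and $\delta$, and tests that screen ECs against the randomized controls. Its list of models is least favorable. The next result shows that ordinary normal regression can be almost as hard.

**Theorem 4.2.** *Theorem 4.1 holds with lists consisting of normal regressions $N(f(x),\sigma^2)$, after either of the following changes.*

*(i) Replace $\mathrm{Pow}(\sigma/\theta_\infty)$ by $\mathrm{Pow}(\sigma/\sqrt{e_*})$, where*
$$e_*=\frac{\theta_\infty^2}{\theta_\infty^2+(1-\theta_\infty)^2/(2\pi)}\le(1+2\pi)\,\theta_\infty^2 .$$

*(ii) Suppose $\theta_\infty<1/2$. Consider tests with asymptotic level $\alpha$ under the weak null $\mathbb E\{Y(1)-Y(0)\}=0$, and replace $\mathrm{Pow}(\sigma/\theta_\infty)$ by $\alpha$. This level is required only along sequences in which each arm's outcome law is a mixture of normal laws with variance $\sigma^2$ and uniformly bounded means, with arbitrary ECs.*

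Part (ii) separates the two null hypotheses. Once $\theta_\infty<1/2$, tests that keep their level for the average effect have worst-case efficiency zero. On the same laws, SB has efficiency at least $\theta_\infty^2$.

### 4.2 When external controls help

Write $\mathrm{kl}(\cdot\|\cdot)$ for the Kullback–Leibler divergence between Bernoulli laws.

**Proposition 4.3.** *(i) If $G=0$, then $\theta=M^{-1/n}$. If $G=m$, then $\theta=M^{-1/(n+m)}$.*

*(ii) In general,*
$$\max\Big\{M^{-1/n},\ \frac Gm-\sqrt{\frac{\log M}{2m}}\Big\}\le\theta\le\max\Big\{(2/M)^{1/n},\ \frac Gm\Big\}.$$

*(iii) Suppose $n^{-1}\log M\to\kappa<\infty$, $m/n\to\nu\in(0,\infty)$ and $G/m\to\lambda$. Then $\theta$ converges to the unique root $x\in(0,1]$ of*
$$\log(1/x)+\nu\,\mathrm{kl}(\lambda\|x)\,\mathbb I(x<\lambda)=\kappa .$$

Three conclusions follow.

1. If $\log M=o(n)$, the trial can learn the model alone, and ECs give no first-order minimax gain.
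2. In the regime of (iii), ECs increase minimax power if and only if $\lambda>e^{-\kappa}$.
3. If $n\ll\log M\ll m$ and $G/m\to\lambda$, the minimax efficiency is zero without ECs and $\lambda^2$ with them. For $\lambda>0$ it would be one if the comparable set were revealed. Thus $\lambda^2$ is the exact price of not knowing that set.

**Table 1.** Limiting minimax efficiency for $\kappa=1$, computed from Proposition 4.3.

| Comparable fraction | $m/n=1$ | $m/n=10$ | $m/n=100$ | $m/n\to\infty$ |
|---|---|---|---|---|
| $\lambda\le e^{-1}$ | 0.135 | 0.135 | 0.135 | 0.135 |
| $\lambda=0.5$ | 0.144 | 0.176 | 0.217 | 0.250 |
| $\lambda=0.8$ | 0.217 | 0.418 | 0.562 | 0.640 |
| $\lambda=1$ | 0.368 | 0.834 | 0.980 | 1 |

## 5. Discussion

Equation (1) gives the minimax value of a partly biased external database to an exact test. One blinded procedure attains it for every comparable fraction, without deciding which ECs are biased. Theorem 2.4 also applies beyond SB and gives a reason to compare outcome models by their logarithmic loss.

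The optimality is a worst-case statement. For a particular model class or bias pattern, another test may be more powerful. The guarantee $\theta^2$ is never below the no-borrowing guarantee, but this does not imply higher power at every distribution.

The power theory covers continuous outcomes, Bernoulli assignment and local one-sided effects. Its remainder has not been optimized and is too crude for sample size calculations in very small trials, where only the exact type I error guarantee is informative. Algorithm 1 integrates over the working models, which may be expensive. An approximate implementation remains exactly valid, and Theorem 2.4 bounds its power if its forecasts are regular. Sharp analogues for binary and censored outcomes remain open.

## Appendix A. Proofs

### A.1 Proof of Theorem 2.4

**Lemma A.1.** *Let $r$ be regular with distribution function $F$, and let $\psi=\Phi^{-1}\circ F$. Then $|\psi(y)|+\psi'(y)\le C(1+|y|)$ and $|\psi''(y)|\le C(1+|y|)^3$.*

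*Proof.* Within distance $1/(1+|y|)$ of $y$, regularity gives $r\ge e^{-2B}r(y)$. Integrating on either side of $y$ and using the normal tail bound,
$$e^{-\psi(y)^2/2}\ge\min\{F(y),1-F(y)\}\ge\frac{e^{-2B}r(y)}{1+|y|}.$$
Taking logarithms bounds $\psi$. The same display bounds $\psi'=\sqrt{2\pi}\,r\,e^{\psi^2/2}$. Finally, $\psi''=\psi'\{(\log r)'+\psi\psi'\}$. ∎

*Proof of Theorem 2.4.* Under $H_0$, the scores are independent of $\boldsymbol A$. Given the scores, $T(\boldsymbol A)$ and $T(\boldsymbol A^*)$ have the same law. This proves validity. For the power bound, we may assume that $n$ is large by increasing $C$.

**Step 1: slopes and logarithmic loss.** Let $\psi_i=\Phi^{-1}\circ F_i$, and set
$$S^2=\frac1n\sum_iZ_i^2,\qquad J=\Big\{\prod_i\psi_i'(Y_i)\Big\}^{1/n}.$$
The formula for $\psi'$ and the inequality $e^{x}\ge ex$ give
$$J=\sqrt{2\pi}\,e^{S^2/2-L}\ \ge\ S/\hat\sigma . \tag{3}$$
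Also $J\ge\sqrt{2\pi}e^{-L}$ and $L\le B(1+n^{-1}\sum_iY_i^2)$. By Chebyshev's inequality, $\mathbb P(J<b_0)\le C/n$ for some $b_0>0$ depending only on $B$. Lemma A.1 and the arithmetic–geometric mean inequality give $\mathbb EJ^2\le C$.

**Step 2: the drift.** Put $p_i=\mathbb P(A_i=1\mid X_i,Y_i)$. Bayes' rule gives
$$\mathbb E|p_i-p|=2v\,\mathrm{TV}(Q_0,Q_1)\le Cn^{-1/2}. \tag{4}$$
Let $\mathcal G_i$ be generated by the ECs, the forecaster's random numbers and $(X_j,Y_j(0),Y_j(1),A_j)_{j\le i}$. Given $\mathcal G_{i-1}$, the score $Z_i$ is a function of $(X_i,Y_i)$. Therefore
$$\mathbb E\{(p_i-p)Z_i\mid\mathcal G_{i-1}\}=\mathbb E\{(A_i-p)Z_i\mid\mathcal G_{i-1}\}=v\,\mathbb E\{\psi_i(Y_i(1))-\psi_i(Y_i(0))\mid\mathcal G_{i-1}\}.$$

Define $\xi_i=(p_i-p)Z_i-vn^{-1/2}\delta_i\psi_i'(Y_i)$. Taylor's theorem and Lemma A.1 give $|\mathbb E(\xi_i\mid\mathcal G_{i-1})|\le C/n$. Since $\mathbb EZ_i^4\le C$, the Cauchy–Schwarz inequality and (4) give $\mathbb E\xi_i^2\le Cn^{-1/4}$. Orthogonality of martingale differences then yields
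$$\mathbb E\Big|n^{-1/2}\sum_i\xi_i\Big|\le Cn^{-1/8}.$$

Let $\mu=n^{-1/2}\sum_i(p_i-p)Z_i$ and $\hat\delta=(\prod_i\delta_i)^{1/n}$. By the arithmetic–geometric mean inequality,
$$\mu\ge v\hat\delta J+n^{-1/2}\sum_i\xi_i .$$
Since $|\hat\delta-\delta|\le B|\log\hat\delta-\log\delta|$, we have $\mathbb E(\hat\delta-\delta)^2\le C/n$. Hence $\Delta=(v\delta J-\mu)_+$ satisfies
$$\mathbb E\Delta\le Cn^{-1/8}. \tag{5}$$

Now condition on the $\sigma$-field $\mathcal F$ generated by the ECs, the random numbers and all the pairs $(X_i,Y_i)$. The scores, $J$ and $\Delta$ are then fixed, and the $A_i$ are independent Bernoulli$(p_i)$. Write $T=T(\boldsymbol A)$, $T^*=T(\boldsymbol A^*)$ and $\epsilon=1/\log n$. The conditional mean of $T$ is $\mu$.

**Step 3: the case $S\le\epsilon$.** Since $\delta\ge e^{-\sqrt B}$, Step 1 and (5) show that, outside an $\mathcal F$-event of probability $Cn^{-1/8}$, we have $\mu\ge2b_1$ for a constant $b_1>0$. When this holds and $S\le\epsilon$, Hoeffding's inequality bounds both $\mathbb P(T\le b_1\mid\mathcal F)$ and $\mathbb P(T^*\ge b_1\mid\mathcal F)$ by $\exp(-2b_1^2\log^2n)$. For large $n$ this is at most $\min(\alpha,1/n)$. The conditional power is then at least $1-1/n$.

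**Step 4: the case $S>\epsilon$.** The conditional variance of $T^*$ is $vS^2$. That of $T$ differs from $vS^2$ by at most $\Gamma=n^{-1}\sum_i|p_i-p|Z_i^2$. Set
$$\Lambda=\epsilon^{-3}n^{-3/2}\sum_i|Z_i|^3+\epsilon^{-2}\Gamma .$$
By (4) and the Cauchy–Schwarz inequality, $\mathbb E\Lambda\le Cn^{-1/4}\log^3n$.

By the Berry–Esseen theorem for independent summands, the conditional laws of $T^*/(\sqrt vS)$ and $(T-\mu)/(\sqrt vS)$ are within $C\Lambda$ of $N(0,1)$ in Kolmogorov distance. For the second law, this is trivial if $\Gamma>vS^2/2$. Otherwise, the change of variance contributes at most $C\Gamma/S^2$.

If $\Lambda$ is below a suitable constant, the test therefore rejects whenever $T/(\sqrt vS)\ge z_\alpha+C\Lambda$. Using (3),
$$\mathbb P(p^{\rm FRT}\le\alpha\mid\mathcal F)\ge\Phi\Big(\frac{\mu}{\sqrt vS}-z_\alpha\Big)-C\Lambda\ge\mathrm{Pow}(\hat\sigma)-C\Delta/\epsilon-C\Lambda .$$
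For larger $\Lambda$, this bound is trivial. Combining the two cases, taking expectations and using (5) proves the theorem. ∎

### A.2 Proof of Proposition 3.1

*Proof.* Condition throughout on the comparable set and on the other EC records. Let $\mathcal T$ and $\mathcal C$ be the sets of positions of the trial patients and the comparable ECs. Write $w_{\mathcal S}=w(\cdot\mid\mathcal S)$, and define
$$\ell(x,y)=\int\log q(y\mid x)\,w_{\mathcal S}(dq),\qquad u_t(x,y)=\ell(x,y)-\log g_t(y\mid x),\qquad U_t=u_t(X_t,Y_t).$$
Regularity gives $|u_t|\le2B(1+y^2)$ and $|\partial_yu_t|\le2B(1+|y|)$.

**Step 1: a pathwise inequality.** The measure $w_{N+1}$ has total mass one, and $w(\mathcal S)\ge1/M$. Iterating (2), restricting to $\mathcal S$ and applying Jensen's inequality gives
$$\sum_{t=1}^N\int\log\Big\{1-a_t+a_t\frac{q(Y_t\mid X_t)}{g_t(Y_t\mid X_t)}\Big\}\,w_{\mathcal S}(dq)\le\log M. \tag{6}$$
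Put $a=k/m$ and $\gamma=k/G$, with $\gamma=0$ if $k=0$. Concavity of the logarithm gives
$$\log(1-a+ae^u)\ge\gamma u-\mathrm{kl}(\gamma\|a)\qquad\text{for all }u\in\mathbb R.$$

In (6), a trial patient contributes $U_t$. A comparable EC contributes at least $\gamma U_t-\mathrm{kl}(\gamma\|a)$. Every other EC contributes at least $\log(1-a)$, and there are no such ECs if $a=1$. Direct expansion shows that
$$G\,\mathrm{kl}(\gamma\|a)-(m-G)\log(1-a)=c_k,$$
with $0\log0=0$. Consequently,
$$\sum_{t\in\mathcal T}U_t+\gamma\sum_{t\in\mathcal C}U_t\le\log M+c_k. \tag{7}$$

**Step 2: both groups have nearly the same average regret.** Let $\mathcal H_t$ be generated by the identities and the records $(X,Y)$ in the first $t$ positions. Put $D_t=\int u_t\,dQ_0$ and $\bar D=N^{-1}\sum_tD_t$. Then $D_t$ is $\mathcal H_{t-1}$-measurable and $|D_t|\le C$. We claim that
$$\mathbb E\Big|\sum_{t\in\mathcal T}U_t-n\bar D\Big|\le C\sqrt n,\qquad\mathbb E\Big|\sum_{t\in\mathcal C}U_t-G\bar D\Big|\le C\sqrt G. \tag{8}$$

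Take either group, and let $n'$ be its size. Let $I_t$ indicate that position $t$ belongs to it, and put $\pi_t=\mathbb E(I_t\mid\mathcal H_{t-1})$. Then
$$\mathbb E(I_tU_t\mid\mathcal H_{t-1})=\pi_t(D_t+e_t).$$
For comparable ECs, $e_t=0$. For trial patients, $|e_t|\le C/\sqrt n$ by the derivative bound on $u_t$. These errors sum to at most $C\sqrt n$ in expectation. The martingale $\sum_t\{I_tU_t-\pi_t(D_t+e_t)\}$ has variance at most $C\sum_t\mathbb E\pi_t=Cn'$.

Finally, $\pi_t$ is the fraction of group members in the last $N-t+1$ positions. By the hypergeometric formulas, it has mean $n'/N$ and variance at most $n'/\{N(N-t+1)\}$. Thus $\sum_t\mathbb E|\pi_t-n'/N|\le2\sqrt{n'}$, which proves (8).

**Step 3: conclusion.** We have $\gamma G=k$ and $\gamma\sqrt G\le\sqrt k$. Hence (7) and (8) give
$$\mathbb E\Big(\bar D-\frac{\log M+c_k}{n+k}\Big)_+\le C\,\frac{\sqrt n+\sqrt k}{n+k}\le\frac C{\sqrt n}.$$
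The logarithmic loss of the forecasts $r_i^{(k)}$ equals
$$\frac1n\sum_{t\in\mathcal T}U_t+\frac1n\sum_{i=1}^n\{-\ell(X_i,Y_i)\}.$$
By (8), the first term is within $C/\sqrt n$ of $\bar D$ in $L^1$. The second is an i.i.d. average with variance at most $C/n$. By Assumption 2.3 and regularity, its mean is at most $\log(\sigma\sqrt{2\pi e})+C/\sqrt n$. The result follows. ∎

### A.3 Proof of Theorem 3.2

**Lemma A.2.** *There is $k\in\{0,\dots,G\}$ with $\log M+c_k\le(n+k)\log(1/\theta)+2\log(m+1)$.*

*Proof.* By (1), it suffices to find $k$ such that
$$\mathbb P\{\mathrm{Bin}(m,\theta)\ge G\}\ge\theta^ke^{c_k}/(m+1)^2 .$$
If $m\theta\ge G$, the binomial law has a mode at or above $G$, so $k=0$ works.

Otherwise, let $k\in\{1,\dots,G\}$ be the least integer with $(m-k)\theta\ge G-k$. Then $G-k=\lfloor(m-k+1)\theta\rfloor$, which is a mode of $\mathrm{Bin}(m-k,\theta)$. Therefore
$$\mathbb P\{\mathrm{Bin}(m,\theta)=G\}=\theta^k\frac{\binom mk}{\binom Gk}\,\mathbb P\{\mathrm{Bin}(m-k,\theta)=G-k\}\ge\frac{\theta^k}{m+1}\,\frac{\binom mk}{\binom Gk}.$$
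The standard bounds $\binom mk\ge e^{m\mathsf h(k/m)}/(m+1)$ and $\binom Gk\le e^{G\mathsf h(k/G)}$ finish the proof. ∎

*Proof of Theorem 3.2.* The forecasts in Algorithm 1 are mixtures of regular densities and do not use the assignments, so Theorem 2.4 applies. The weights telescope:
$$\prod_{i}r_i(Y_i)=\frac1{m+1}\sum_{k=0}^m\prod_ir_i^{(k)}(Y_i).$$
Thus $\log\hat\sigma\le\log\hat\sigma_k+n^{-1}\log(m+1)$ for every $k$. Proposition 3.1 and Lemma A.2 give
$$\mathbb E\big\{\log\hat\sigma-\log(\sigma/\theta)\big\}_+\le Cn^{-1/2}+3n^{-1}\log(m+1).$$
The map $x\mapsto\mathrm{Pow}(e^x)$ is decreasing and has Lipschitz constant $\sup_{y>0}y\,\Phi'(y-z_\alpha)<\infty$. Substituting into Theorem 2.4 proves the claim. ∎

### A.4 Proof of Theorem 4.1

Write $I(g)=\int(g')^2/g$ for the Fisher information of a density $g$.

**Lemma A.3.** *Suppose the $Y_i(0)$ are i.i.d. with a fixed positive, continuously differentiable density $\bar q$, where $I(\bar q)<\infty$. Suppose they are independent of the covariates and the ECs, and the effect is $\delta/\sqrt n$. Then every sequence of valid tests has limiting power at most $\mathrm{Pow}(I(\bar q)^{-1/2})$.*

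*Proof.* Compare this law with the sharp null under which both arms have density $\bar q(\cdot-p\delta/\sqrt n)$, leaving the covariates and ECs unchanged. Those variables then serve only as external randomization. After subtracting $p\delta/\sqrt n$ from the outcomes, we are testing $s=0$ against $s=\delta/\sqrt n$ in the model $\bar q\{y-s(A-p)\}$. This model is differentiable in quadratic mean, with information $vI(\bar q)$. The local Neyman–Pearson bound (van der Vaart, 1998, Theorem 15.4) limits the power to $\Phi(\delta\sqrt{vI(\bar q)}-z_\alpha)$. ∎

We next describe a construction used in both converse theorems. Fix $\rho\in(\theta_\infty,1)$. Take densities $\{q_u\}$ and $r$ on $\mathbb R$ with
$$\rho\,q_u\le r\qquad\text{for all }u. \tag{9}$$
Let $\Pi$ be a prior on $u$, and put $\bar q=\int q_u\,\Pi(du)$ and $h_u=(r-\rho q_u)/(1-\rho)$.

Let all covariates be i.i.d. uniform on $\{1,\dots,K\}$, where $K\ge nN^2$. For a function $f$ from this set to the index set of $\{q_u\}$, define a law $P_f$ for the pairs $(X_i,Y_i(0))$ and the ECs as follows.

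- A trial patient with covariate $x$ has control outcome density $q_{f(x)}$.
- The ECs receive hidden i.i.d. Bernoulli$(\rho)$ labels, conditioned to have sum at least $G$.
- Given the labels, the ECs are independent. An EC with covariate $x$ has density $q_{f(x)}$ if its label is one and $h_{f(x)}$ otherwise.

The first $G$ ECs with label one form a comparable set, so Assumption 2.2 holds. Let $P^\circ$ be the law obtained by giving each record its own independent $u\sim\Pi$ in place of $f(x)$. Under $P^\circ$, the trial's control outcomes are i.i.d. $\bar q$, independent of the covariates and the ECs.

**Lemma A.4.** *Draw $f_1,\dots,f_M$ with all their values i.i.d. from $\Pi$. If $\theta\le\rho$, then with probability at least $2/3$,*
$$\mathrm{TV}\Big(\frac1M\sum_{l=1}^MP_{f_l},\,P^\circ\Big)\le3\{(\theta/\rho)^{n/2}+1/n\}.$$

*Proof.* Let $\mathsf R$ be the law of $N$ independent records with uniform covariates and outcome density $r$, and put $p_f=dP_f/d\mathsf R$. By (9), the trial contributes a factor of at most $\rho^{-n}$ to $p_f$. Before conditioning on the sum of the labels, every EC has outcome density $r$. Hence, using (1),
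$$p_f\le\frac1{\rho^n\,\mathbb P\{\mathrm{Bin}(m,\rho)\ge G\}}\le M(\theta/\rho)^n .$$
Let $\bar P=\mathbb E_fP_f$, with density $\bar p$. Pointwise, the variance of $M^{-1}\sum_lp_{f_l}$ is at most $(\theta/\rho)^n\bar p$. It follows that
$$\mathbb E\,\mathrm{TV}\Big(\frac1M\sum_lP_{f_l},\bar P\Big)\le(\theta/\rho)^{n/2}\int\sqrt{\bar p}\,d\mathsf R\le(\theta/\rho)^{n/2}.$$
Given that all $N$ covariates are distinct, $\bar P$ and $P^\circ$ agree. A tie has probability at most $N^2/K\le1/n$. Markov's inequality completes the proof. ∎

The bound tends to zero because $\rho>\theta_\infty$. Drawing the assignments and adding $A_i\delta/\sqrt n$ to the outcomes cannot increase total variation. Thus, for any test, at least one of the $M$ laws gives power at most $o(1)$ above its power under $P^\circ$ with the same effect.

*Proof of Theorem 4.1.* If $\theta_\infty=1$, take every model and every EC to be $N(0,\sigma^2)$, and apply Lemma A.3.

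Otherwise, choose $\theta_\infty<\rho<\rho'<1$ with $\mathrm{Pow}(\sigma/\rho')\le\mathrm{Pow}(\sigma/\theta_\infty)+\eta$. There is a smooth, positive, 1-periodic function $\chi$ with
$$\int_0^1\chi=1,\qquad\chi\le1/\rho,\qquad\int_0^1\chi\log\chi>\log(1/\rho').$$
Indeed, the last integral equals $\log(1/\rho)$ for the periodic extension of $\rho^{-1}\mathbb I_{[0,\rho]}$. It suffices to smooth this function slightly and mix it with a small amount of the constant function one.

Put $s=\sigma/\rho'$, let $r$ be the $N(0,s^2)$ density, and let $\Pi$ be uniform on $[0,1]$. Define
$$q_u(y)=r(y)\,\chi\{\Phi(y/s)-u\}.$$
These are densities that satisfy (9), and $\bar q=r$. Their average differential entropy is
$$\log(s\sqrt{2\pi e})-\int_0^1\chi\log\chi<\log(\sigma\sqrt{2\pi e}).$$

Under $P_f$, the expected logarithmic loss of the model $q_{f(x)}(y)$ is the average of the entropies of $q_{f(1)},\dots,q_{f(K)}$. These entropies are bounded. By the law of large numbers, we can take $K$ so large that, with probability at least $2/3$, this loss is at most $\log(\sigma\sqrt{2\pi e})$ for all of $f_1,\dots,f_M$. Fix a list for which this event and the event in Lemma A.4 both occur.

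Each of the resulting $M$ laws satisfies Assumptions 2.2 and 2.3. The $q_u$ are regular and have bounded fourth moments, uniformly in $u$. Also $\mathrm{TV}(Q_0,Q_1)\le\delta n^{-1/2}\sup_u\int|q_u'|$. Hence Assumption 2.1 holds with $B$ independent of $n$. By Lemmas A.3 and A.4, the smallest power among these laws is at most $\mathrm{Pow}(s)+o(1)$, as required. ∎

### A.5 Proof of Theorem 4.2

*Proof.* Rescale so that $\sigma=1$, and let $q_u$ be the $N(u,1)$ density. For $u$ in a fixed bounded set, the construction in A.4 satisfies Assumptions 2.1–2.3.

(i) The case $\theta_\infty=1$ is as before. Otherwise, take $\rho\in(\theta_\infty,1)$ and $b=\sqrt{2\pi}\,(1/\rho-1)$. Since
$$\int\sup_{|u|\le b/2}q_u(y)\,dy=1+\frac b{\sqrt{2\pi}}=\frac1\rho,$$
the density $r=\rho\sup_{|u|\le b/2}q_u$ satisfies (9).

Let $\Pi$ have density $(2/b)\cos^2(\pi u/b)$ on $[-b/2,b/2]$. Its Fisher information is $4\pi^2/b^2$. Stam's (1959) inequality $1/I(g_1*g_2)\ge1/I(g_1)+1/I(g_2)$ gives
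$$I(\bar q)\le\frac1{1+b^2/(4\pi^2)}=\frac{\rho^2}{\rho^2+(1-\rho)^2/(2\pi)}.$$
Apply Lemmas A.3 and A.4 with $\rho$ close enough to $\theta_\infty$. The bound on $e_*$ follows from $\min_x\{x^2+(1-x)^2/(2\pi)\}=1/(1+2\pi)$.

(ii) Take $\rho=1/2$, let $\Pi$ be uniform on $\{-b,b\}$, and put $r=\bar q$. Then (9) holds. Write $\tau=\delta/\sqrt n$. Under $P^\circ$ with effect $\tau$, treated outcomes follow the equal mixture of $N(b+\tau,1)$ and $N(-b+\tau,1)$.

For large $n$, change the respective weights to $1/2-\tau/(2b)$ and $1/2+\tau/(2b)$. Both arms now have mean zero, so the weak null holds. The Kullback–Leibler divergence per treated patient is at most the chi-squared divergence between the two sets of weights, which is $\tau^2/b^2$. By Pinsker's inequality, the two laws of the observed data are within $\delta/b$ in total variation.

The limiting power under $P^\circ$ is therefore at most $\alpha+\delta/b$. Take $b\ge\delta/\eta$ and apply Lemma A.4. ∎

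### A.6 Proof of Proposition 4.3

*Proof.* Part (i) follows by substitution in (1).

For (ii), equation (1) implies both $\theta^n\ge1/M$ and $\mathbb P\{\mathrm{Bin}(m,\theta)\ge G\}\ge1/M$. Hoeffding's inequality turns the second statement into $\theta\ge G/m-\sqrt{\log M/(2m)}$. If $\theta\ge G/m$, the binomial probability is at least $1/2$, because $G$ is a median of $\mathrm{Bin}(m,G/m)$. Then $\theta^n\le2/M$.

For (iii), the binomial large deviation formula gives, for each fixed $x\in(0,1)$,
$$-\frac1n\log\big[x^n\,\mathbb P\{\mathrm{Bin}(m,x)\ge G\}\big]\ \to\ \log(1/x)+\nu\,\mathrm{kl}(\lambda\|x)\,\mathbb I(x<\lambda).$$
Both sides are continuous and strictly decreasing in $x$, diverge at zero and vanish at one. The left side equals $n^{-1}\log M$ at $x=\theta$, so the roots converge. ∎
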